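\documentclass{article}
\usepackage[a4paper,left=2.05cm,right=2.05cm,top=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pu}{P^{(u_t)}_\nu}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\M}{M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strong solutions to McKean--Vlasov SDEs with coefficients of Nemytskii-type: a characterisation of the admissible initial laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
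\maketitle

\begin{abstract}
For the McKean--Vlasov SDE associated to $\partial_tu=\Delta\beta(u)$, strong solutions are known for bounded initial densities and, in the case of the porous medium equation on the line, for a point source. We consider smooth nonlinearities $\beta$ with positive derivative which are comparable to $r^m$, $m\ge1$, and determine exactly which initial laws give a strong solution for the whole class. These are all laws if $d=1$, and precisely the absolutely continuous laws if $d\ge2$. For every law with a singular part in dimension $d\geq 2$, we construct a smooth $\beta$, uniformly as close to $r^m$ as desired, for which the equation has a weak solution that is unique in law, but has no strong solution on any time interval. If $\beta'$ is also required to be comparable to $r^{m-1}$, the critical dimension moves by one: every initial law gives a strong solution for $d\le2$, while for each $d\ge3$ strong existence can fail for a point source.
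\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 60H10, 35K65, 35Q84.\\
\textbf{Keywords:} McKean--Vlasov stochastic differential equation, strong solution, pathwise uniqueness, singular initial law, nonlinear Fokker--Planck equation, porous medium equation.

\section{Introduction}
This paper is about the McKean--Vlasov SDE with coefficient of Nemytskii-type
\begin{equation}\label{MV}\tag{MVSDE}
\dd X_t=\sqrt{2\frac{\beta(u_t(X_t))}{u_t(X_t)}}\ \dd W_t,\qquad \mathcal L_{X_t}=u_t(x)\,\dd x\ \ (0<t\le T),\qquad \mathcal L_{X_0}=\nu .
\end{equation}
Here $W$ is a Brownian motion in $\rd$, $\nu\in\mathcal P(\rd)$ is an arbitrary Borel probability measure, and $\mathcal L_\xi$ is the law of $\xi$. The marginal densities solve the nonlinear Fokker--Planck equation
\begin{equation}\label{FPE}\tag{FPE}
\partial_tu=\Delta\beta(u)\ \text{ on }(0,\infty)\times\rd,\qquad u|_{t=0}=\nu .
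\end{equation}
The choice $\beta(r)=r^m$ gives the porous medium equation for $m>1$ and the heat equation for $m=1$. By a \emph{probability solution} to \eqref{FPE} we mean a narrowly continuous curve of probability densities $(u_t)_{t>0}$ which tends to $\nu$ as $t\to0$, solves the equation in the sense of distributions, is bounded on $[\tau,\infty)\times\rd$ and satisfies $\beta(u)\in L^1((0,\tau)\times\rd)$ for all $\tau>0$.

McKean \cite{McK66} proposed to represent such equations by nonlinear Markov processes. Barbu and R\"ockner \cite{BR20,BR21} constructed weak solutions to \eqref{MV}, also from measures, and Rehmeier and R\"ockner \cite{RR22} established the nonlinear Markov property for large classes of them. One then wants to know whether these processes are functionals of the initial value and the driving noise. Grube \cite{Gru24} proved this for a broad class of $\beta$ and bounded initial densities, and for $\beta(r)=r^m$, $d=1$ and a Dirac mass. This leaves the question of which initial laws are admissible for a general $\beta$.

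We answer this question under the following hypotheses, in which $m\ge1$ is fixed.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\beta\in C([0,\infty))\cap C^\infty((0,\infty))$, $\beta(0)=0$, $\inf_{0<r\le1}r^{1-m}\beta'(r)>0$, and for some $A\ge1$
\[
0<\beta'(r)\le Ar^{m-1},\qquad \beta(r)\ge r^m/A\qquad\text{for all }r>0 .
\]
\item\label{H2} In addition to \ref{H1}, $\inf_{r>0}r^{1-m}\beta'(r)>0$.
\end{enumerate}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item As in \cite{Gru24}, \ref{H1} asks for the lower bound $\beta'(r)\ge c\,r^{m-1}$ only on bounded intervals. The global bounds in \ref{H1} ensure that \eqref{FPE} has exactly one probability solution for every $\nu$, see Proposition \ref{prop:FPE}.
\item For $m>1$ the equation \eqref{MV} is degenerate. For $m=1$, \ref{H2} says that \eqref{FPE} is uniformly parabolic.
\end{enumerate}
\end{remark}

In both main results, $u$ is this probability solution. The solution concepts are recalled after the introduction.

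\begin{theorem}[main result 1]\label{main1}
Let $m\ge1$ and $\nu\in\mathcal P(\rd)$.
\begin{enumerate}[label=(\roman*)]
\item Under \ref{H1}, for every $T>0$ there is a $\Pu$-weak solution $(X,W)$ to \eqref{MV}, and the law of $(X,W)$ is unique.
\item Under \ref{H1}, if $d=1$ or $\nu$ is absolutely continuous, then for every $T>0$ there is a unique $\Pu$-strong solution.
\item If $d\ge2$ and $\nu$ is not absolutely continuous, then for every $\delta>0$ there is a $\beta$ satisfying \ref{H1} and
\[
\beta(r)=r^m\ \text{ for }r\le1/\delta,\qquad \sup_{r\ge0}|\beta(r)-r^m|\le\delta,
\]
such that there is no $\Pu$-strong solution up to any time $T>0$.
\end{enumerate}
Hence \eqref{MV} has a strong solution for every $\beta$ satisfying \ref{H1} if and only if $d=1$ or $\nu$ is absolutely continuous.
\end{theorem}

For $m>2$, the odd extensions of the functions in (iii) satisfy all hypotheses which \cite{Gru24} imposes on the coefficients. Thus the two situations treated there, a density in higher dimensions and a singular law on the line, are the only ones in which a theorem for the whole class can hold.

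The functions in (iii) satisfy $\liminf_{r\to\infty}r^{1-m}\beta'(r)=0$. Our second result shows that excluding this rescues exactly one more dimension.

\begin{theorem}[main result 2]\label{main2}
Let $m\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $d\le2$ and \ref{H2} holds, then for all $\nu\in\mathcal P(\rd)$ and $T>0$ there is a unique $\Pu$-strong solution to \eqref{MV}.
\item If $d\ge3$, then for every $\delta>0$ there is a $\beta$ satisfying \ref{H2} and $\sup_{r>0}|r^{-m}\beta(r)-1|\le\delta$ such that, for $\nu=\delta_0$, there is no $\Pu$-strong solution up to any time $T>0$.
\end{enumerate}
\end{theorem}

The two theorems concern classes of nonlinearities. They do not decide the case of the exact power $\beta(r)=r^m$ with singular $\nu$ in $d\ge3$. They do show that a proof for that case must use more than two-sided bounds on $\beta$ and $\beta'$. We do not treat drift terms.

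Strong solutions in the nondegenerate case were obtained in \cite{JM98,BJ19,Gru23}, and for the one-dimensional porous medium equation in \cite{BCRV96}. After \cite{Gru24}, strong solvability was proved for the Leibenson process from any positive time on \cite{BGRR25}, and for non-diagonal diffusion terms with bounded initial densities \cite{BLR26}. Classical examples of ordinary SDEs without strong solutions are due to Tsirelson \cite{Tsi75} and Barlow \cite{Bar82}. The closest negative results are two recent ones for additive noise. Hess-Childs and Rowan \cite{HCR26} separate trajectories by shear flows acting on successive scales. Luo and Zhao \cite{LZ26} use a self-similar drift with a positive Lyapunov exponent. Our two constructions have these two overall shapes, respectively. In those works, however, the coefficient is designed directly as a function of $(t,x)$. Here only the function $\beta$ of one variable can be chosen, the coefficient is the output of a nonlinear PDE, and in Theorem \ref{main1} the initial law is prescribed. We know of no earlier example of a smooth $\beta$ for which \eqref{MV} has no strong solution.

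We now describe the proofs. Since the diffusion coefficient $\sigma$ is scalar, the difference $Z$ of two solutions is a time-changed Brownian motion. The use of this fact for pathwise uniqueness goes back to Watanabe and Yamada \cite{WY71}. The process $\log|Z|$ runs at the speed $\zeta^2$, where $\zeta$ is the difference quotient of $\sigma$. The positive results follow from upper bounds on $\int\zeta^2\dd t$. For these we use the weighted Lipschitz-type estimate of \cite{Gru24}, which builds on \cite{CDL08,FG23}, together with a new localisation in the value of the density (Lemma \ref{lem:bounded}).

The negative results rest on a lower bound, Proposition \ref{prop:sep}. A fine staircase added to $\beta^{-1}$ hardly changes $u$, but makes $\sigma$ very steep across many of its level sets. Then $\zeta$ can be small only if $Z$ stays almost tangent to these level sets, and their curvature prevents this. A particle coming from the singular part of $\nu$ passes through arbitrarily high levels of $u$. Along these levels we place a chain of staircases, each of which lifts $|Z|$ to the scale at which the next one takes over.

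Section \ref{sec:YW} contains one criterion for and one against strong solvability. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:main1} and \ref{sec:main2}. Appendix \ref{app:max} recalls the maximal function estimates, and Appendix \ref{app:pde} contains two analytic lemmas.

\section*{Notation}
We put
\[
\alpha:=\frac{d}{d(m-1)+2},\qquad \kappa:=\frac\alpha d,\qquad g:=\beta^{-1},\qquad v:=\beta(u),
\]
so that $\alpha(m-1)=1-2\kappa$ and $\partial_tg(v)=\Delta v$. The diffusion coefficient is $\sigma:=\Sigma(v)$, where $\Sigma(s):=\sqrt{2s/g(s)}$ for $s>0$ and $\Sigma(0):=0$. The operators $\nabla,D^2,\Delta$ act on $x$, whereas $C^k$-norms refer to $(t,x)$. Lebesgue measure is written $|\cdot|$, and $G^r$ is the open $r$-neighbourhood of a set $G$. The bordered Hessian of $f$ is
\[
\mathbf B[f]:=\begin{pmatrix}D^2f&\nabla f\\(\nabla f)^{\top}&0\end{pmatrix}.
\]
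It is invertible exactly where $\nabla f\ne0$ and the level set of $f$ has nonzero Gauss curvature. The constants $c,C>0$ may change from line to line.

\section*{$\Pu$-solutions to \eqref{MV}}
We use the terminology of \cite{Gru23,Gru24}. A \textbf{$\Pu$-weak solution} is a weak solution $(X,W)$ of
\[
\dd X_t=\sigma(t,X_t)\,\dd W_t,\qquad t\in[0,T],
\]
with $\mathcal L_{X_0}=\nu$ and $\mathcal L_{X_t}=u_t\,\dd x$ for $t>0$. By Proposition \ref{prop:FPE}(i) below, it satisfies $\EE|X_t-X_0|^2\le Ct^{2\kappa}$.

A \textbf{$\Pu$-strong solution} is a measurable and adapted functional $F$ such that $(F(X_0,W),W)$ is a $\Pu$-weak solution on every stochastic basis, for every Brownian motion $W$ and every $\mathcal F_0$-measurable $X_0$ with law $\nu$. Any $\Pu$-weak solution which is adapted to the completed filtration of $(X_0,W)$ yields such a functional. The strong solution is \textbf{unique} if every $\Pu$-weak solution satisfies $X=F(X_0,W)$ a.s. Finally, \textbf{$\Pu$-pathwise uniqueness} means that two $\Pu$-weak solutions with the same basis, Brownian motion and initial value coincide.

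\section{The restricted Yamada--Watanabe theorem and an obstruction}\label{sec:YW}
\begin{theorem}[{\cite[Theorem 3.3]{Gru23}, \cite[Theorem 2.1]{Gru24}}]\label{thm:YW}
A unique $\Pu$-strong solution exists if and only if a $\Pu$-weak solution exists and $\Pu$-pathwise uniqueness holds.
\end{theorem}

In particular, pathwise uniqueness fails in our counterexamples. To exclude strong solutions, we reverse the sign of the noise on a short initial interval: $W^{(s)}_t:=W_t-2W_{t\wedge s}$ is again a Brownian motion in the same filtration.

\begin{lemma}\label{lem:reflect}
Let $F$ be a $\Pu$-strong solution, $X:=F(X_0,W)$ and $Y^s:=F(X_0,W^{(s)})$. Then $Z^s:=X-Y^s$ satisfies $Z^s_0=0$ and
\begin{equation}\label{eq:refl}
\dd Z^s_t=\big(\sigma(t,X_t)\pm\sigma(t,Y^s_t)\big)\dd W_t,
\end{equation}
with $+$ for $t<s$ and $-$ for $t>s$. Moreover, $\sup_{t\le T}|Z^s_t|\to0$ in probability as $s\to0$.
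\end{lemma}
\begin{proof}
The equation is clear. The pairs $(X_0,W^{(s)})$ all have the law of $(X_0,W)$ and converge to it a.s. By Lusin's theorem, $F$ is continuous on compact sets whose probability under this law is arbitrarily close to one. The convergence follows.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:main1}
Section \ref{sec:FPE} collects what we need about \eqref{FPE}. The four subsections after it supply the ingredients of the following proof.

\begin{proof}[Proof of Theorem \ref{main1}]
Part (i) is Theorem \ref{thm:weak} together with Corollary \ref{cor:law}. Part (ii) follows from Theorems \ref{thm:weak} and \ref{thm:PU} by Theorem \ref{thm:YW}. Part (iii) is Theorem \ref{thm:counter}.
\end{proof}

\subsection{The probability solution to \eqref{FPE}}\label{sec:FPE}
For bounded initial densities we use the standard theory, see \cite{Vaz07}. There is a bounded weak solution with $\nabla v\in L^2$, it conserves mass, and it obeys the maximum principle and the $L^1$-contraction. For Lipschitz $\phi$, $\Phi(r):=\int_0^r\phi(\beta(s))\dd s$ and a cutoff function $\varphi(x)$, the chain rule
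\begin{equation}\label{eq:chain}
\frac{\dd}{\dd t}\int\varphi\,\Phi(u)\,\dd x=-\int\nabla v\cdot\nabla\big(\varphi\,\phi(v)\big)\dd x
\end{equation}
holds. If $\phi(0)=0$, one may take $\varphi=1$. We also use two further results.
\begin{itemize}
\item Pierre \cite[Theorem 1]{Pie82}: let $\beta$ be nondecreasing and locally Lipschitz with $\beta(0)=0$. Two nonnegative distributional solutions with $u,\beta(u)\in L^1((0,T)\times\rd)$, which are bounded away from $t=0$ and have the same initial trace, coincide.
\item DiBenedetto and Vespri \cite{DV95}: bounded weak solutions of $\partial_tg(v)=\Delta v$ are continuous. Their interior modulus of continuity depends only on $d$, a bound $M$ for $|v|$, a positive lower bound for the slope of $g$, and $\sup_{[-M,M]}|g|$.
\end{itemize}
Under \ref{H1} we have $g(s)\le(As)^{1/m}$ and $g'\ge g^{1-m}/A$. So on $[0,M]$ the last two quantities are controlled by $m,A,M$, and $g$ may be continued linearly outside $[0,M]$.

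\begin{proposition}\label{prop:FPE}
Assume \ref{H1}. For every $\nu\in\mathcal P(\rd)$ there is exactly one probability solution $u$. It satisfies \eqref{eq:chain} for $t>0$ and has the following properties, where the constants and the modulus of continuity depend only on $d,m,A$ and $\tau>0$.
\begin{enumerate}[label=(\roman*)]
\item $\|u_t\|_\infty\le Ct^{-\alpha}$, $\ \int_0^t\!\int v\le Ct^{2\kappa}$ and $\int_\tau^\infty\!\int|\nabla v|^2\le C$.
\item $v$ is uniformly continuous on $[\tau,\infty)\times\rd$. It is smooth on $\{v>0\}$ and tends to $0$ as $|x|\to\infty$, locally uniformly in $t>0$.
\item If $\nu=u_0\,\dd x$, then $u_t\to u_0$ in $L^1$ as $t\to0$.
\item If $\beta_j\to\beta$ pointwise and all these functions satisfy \ref{H1} with the same $A$, then $v_j\to v$ locally uniformly on $(0,\infty)\times\rd$.
\item Let $\tilde\beta$ satisfy \ref{H1} with the same $A$, $\tilde\beta=\beta$ on $[0,1]$ and $\|\beta-\tilde\beta\|_\infty\le4$. For the same initial datum,
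\[
\|v-\tilde v\|^2_{L^2([\tau,2]\times\rd)}\le C\|\beta-\tilde\beta\|_\infty .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let first $\nu$ have a bounded density, and suppose $\|u_s\|_\infty\le\lambda$. The function $\bar u(t,x):=\lambda^{-1}u(s+\lambda^{1-m}t,x)\le1$ has mass $1/\lambda$. It solves \eqref{FPE} with the nonlinearity $\lambda^{-m}\beta(\lambda\,\cdot)$, which has the same constant $A$. Put $l:=2^{-m-1}/A$. Then $|\{\bar v(t,\cdot)>l\}|\le C/\lambda$ for every $t$. Lemma \ref{lem:DG} with $a=l$ and $R=C\lambda^{-1/d}$ gives $\bar v\le2l$, hence $\bar u\le1/2$, for $t\ge R^2$. So the bound $\lambda$ is halved within time $C\lambda^{-1/\alpha}$. Summing over dyadic values of $\lambda$ gives the first bound in (i). The second follows from $\int v\le A\|u_t\|_\infty^{m-1}$, and the third from \eqref{eq:chain} with $\phi=\id$.

The uniform continuity in (ii) now follows from \cite{DV95}. Together with the integrability of $v$, it gives the decay at infinity. Smoothness on $\{v>0\}$ is classical \cite{LSU68}.

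For general $\nu$, mollify. By the estimates just proved, a subsequence of the solutions converges locally uniformly. The bound $\int_0^t\int v\le Ct^{2\kappa}$ shows that the limit has mass one and initial datum $\nu$. It is unique by \cite{Pie82}, and for the same reason it agrees, from any positive time on, with the solution for bounded data. The same compactness argument proves (iv). The $L^1$-contraction applied to the mollified data gives (iii).

For (v), take bounded data first and use Oleinik's test function $V_t:=\int_0^t(v-\tilde v)\,\dd s$. Since $\Delta V=u-\tilde u$,
\[
\int_0^2\!\!\int(u-\tilde u)(v-\tilde v)=-\frac12\int|\nabla V_2|^2\le0 .
\]
Hence $\int_0^2\int(u-\tilde u)(\beta(u)-\beta(\tilde u))\le4\|\beta-\tilde\beta\|_\infty$, and by Fatou's lemma this remains true for every $\nu$. For $t\ge\tau$, the integrand is at least $c\,|\beta(u)-\beta(\tilde u)|^2$ by (i). Finally, $\beta(\tilde u)-\tilde v$ is bounded by $\|\beta-\tilde\beta\|_\infty$ and vanishes outside $\{\tilde u_t>1\}$, a set of measure at most one.
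\end{proof}

\subsection{Ingredient 1: A $\Pu$-weak solution to \eqref{MV}}
Since $\int_0^T\int\sigma^2u=2\int_0^T\int v<\infty$, the superposition principle \cite{Tre16} applies as in \cite[Section 2]{BR20} and gives the following.

\begin{theorem}[$\Pu$-weak solution]\label{thm:weak}
Under \ref{H1}, a $\Pu$-weak solution exists for all $\nu\in\mathcal P(\rd)$ and $T>0$.
\end{theorem}

\subsection{Ingredient 2: $\Pu$-pathwise uniqueness for \eqref{MV}}
Assume \ref{H1}. For two $\Pu$-weak solutions $X,Y$ driven by the same $W$, set
\begin{equation}\label{eq:zeta}
Z:=X-Y,\qquad e_t:=\frac{Z_t}{|Z_t|},\qquad \zeta_t:=\frac{\sigma(t,X_t)-\sigma(t,Y_t)}{|Z_t|},
\end{equation}
with $e_t=0$ and $\zeta_t=0$ if $Z_t=0$. Then $\dd Z=\zeta|Z|\,\dd W$, so $|Z|^2$ solves a linear equation. Whenever $\int_s^t\zeta^2\dd r<\infty$ a.s., we get
\begin{equation}\label{eq:exp}
|Z_t|=|Z_s|\exp\Big(\int_s^t\zeta\,e\cdot\dd W+\frac{d-2}2\int_s^t\zeta^2\,\dd r\Big).
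\end{equation}
Put $c_K:=1+\sup\{\beta(r)/(r\beta'(r)):0<\beta(r)\le K\}$. This is finite under \ref{H1} and bounded in $K$ under \ref{H2}.

\begin{lemma}\label{lem:upper}
For $K\ge2$ and $R>0$ there is a constant $C$, independent of $K$, such that
\[
\EE\int_0^T\zeta_t^2\,\one_{\{|X_t|\vee|Y_t|\le R,\ v(t,X_t)\vee v(t,Y_t)\le K\}}\,\dd t\le Cc_K^2\log K .
\]
\end{lemma}
\begin{proof}
Let $f:=\sqrt{v\wedge K}$, and let $\varphi$ be a cutoff function equal to one on $B_R(0)$. Apply \eqref{eq:chain} with $\varphi^2$ and $\phi(s)=\log(s\wedge K+a)$, $a\in(0,1)$. The right-hand side equals
\[
-\int\varphi^2\frac{|\nabla v|^2}{v+a}\one_{\{v<K\}}\dd x+\int\Delta(\varphi^2)\int_0^v\phi(s)\,\dd s\,\dd x .
\]
We have $|\Phi(u)|\le C+u\log(K+1)$ and $|\int_0^v\phi|\le1+v\log(K+1)$. Integrating in time and letting $a\to0$ gives $\int_0^T\int|\nabla(\varphi f)|^2\le C\log K$.

Next, for $0<f_1\le f_2\le\sqrt K$,
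\[
|\Sigma(f_2^2)-\Sigma(f_1^2)|\le Cc_K\,(f_2-f_1)\,g(f_2^2)^{-1/2}.
\]
If $f_1\ge f_2/2$, this follows from $|\frac{\dd}{\dd f}\Sigma(f^2)|\le\sqrt2\,c_K\,g(f^2)^{-1/2}$ and the fact that $g(s)$ is comparable to $s^{1/m}$. Otherwise both terms on the left are at most $Cf_2\,g(f_2^2)^{-1/2}$, and $f_2\le2(f_2-f_1)$.

With $\mathfrak m:=\M|\nabla(\varphi f)|$, Lemma \ref{lem:max} now shows that, on the event in the statement and for a.e.\ $t$,
\[
\zeta_t^2\le Cc_K^2\Big(\frac{\mathfrak m(t,X_t)^2}{u_t(X_t)}+\frac{\mathfrak m(t,Y_t)^2}{u_t(Y_t)}\Big)\quad\text{a.s.}
\]
Both $X_t$ and $Y_t$ have density $u_t$. So the expectation is at most $Cc_K^2\int_0^T\int\mathfrak m^2\le Cc_K^2\log K$.
\end{proof}

Since $v$ is bounded for $t\ge s>0$, formula \eqref{eq:exp} always holds for $s>0$.

\begin{corollary}\label{cor:law}
All $\Pu$-weak solutions $(X,W)$ have the same law.
\end{corollary}
\begin{proof}
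By \eqref{eq:exp}, pathwise uniqueness holds for solutions started at time $s>0$ with law $u_s\,\dd x$. By Theorem \ref{thm:YW}, the law of $(X_t,W_t-W_s)_{t\ge s}$ is determined. Let $s\to0$.
\end{proof}

The constant $c_K$ may grow arbitrarily fast, so no integrability condition on an initial density would control $\EE\int_0^T\zeta^2\dd t$ for all $\beta$. We show instead that each single path sees only bounded values of $v$.

\begin{lemma}\label{lem:bounded}
If $\nu=u_0\,\dd x$, then every $\Pu$-weak solution satisfies $\sup_{0<t\le T}v(t,X_t)<\infty$ a.s.
\end{lemma}
\begin{proof}
Fix $K\ge2$. Choose $G\in C_c^\infty((0,2K))$ with $0\le G\le1$ and $G=1$ on $[1/K,K]$. Choose a bounded smooth $\psi\ge0$ with $\{\psi>0\}=(2K,\infty)$. For $s,\lambda>0$ and $t>s$, put
\[
N_t:=\exp\Big(-\lambda\int_s^t\psi(v(r,X_r))\,\dd r\Big),\qquad q(t,x):=\EE[1-N_t\mid X_t=x]\in[0,1].
\]
By It\^o's formula, $\partial_t(uq)=\Delta(vq)+\lambda\psi(v)u(1-q)$ in the sense of distributions. Hence $q$ is smooth on $\{t>s,\,v>0\}$. On $\{0<v<2K\}$ it satisfies
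\[
\partial_t(uq^2)=\Delta(vq^2)-2v|\nabla q|^2 .
\]
We multiply by $G(v)^2$, which has compact support in $x$, and use $\partial_tv=\beta'(u)\Delta v$:
\[
\frac{\dd}{\dd t}\int uq^2G^2=-2\int vG^2|\nabla q|^2+\int q^2\Big(2GG'\,\big(v+u\beta'(u)\big)\Delta v+v(G^2)''|\nabla v|^2\Big).
\]
Integrate the term with $\Delta v$ by parts and apply Young's inequality. The right-hand side is then at most $C_K\int\one_{\{v\in\supp G\}}|\nabla v|^2$, with $C_K$ independent of $s$ and $\lambda$.

By \eqref{eq:chain} with $\phi'=\one_{\supp G}$, the quantity $\mathcal E(\tau):=\int_0^\tau\int\one_{\{v\in\supp G\}}|\nabla v|^2$ is at most $2K$. So $\mathcal E(\tau)\to0$ as $\tau\to0$. Since $\int u_tq=1-\EE N_t\to0$ as $t\downarrow s$, the Cauchy--Schwarz inequality gives
\[
1-\EE N_\tau\le\big(C_K\mathcal E(\tau)\big)^{1/2}+\PP\big(v(\tau,X_\tau)\notin[1/K,K]\big).
\]
Let $\lambda\to\infty$, then $s\to0$, then $\tau\to0$. By Proposition \ref{prop:FPE}(iii),
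\[
\PP\Big(\limsup_{t\to0}v(t,X_t)>2K\Big)\le\int u_0\,\one_{\{\beta(u_0)\notin(1/K,K)\}}\,\dd x .
\]
The right-hand side tends to zero as $K\to\infty$.
\end{proof}

\begin{theorem}[$\Pu$-pathwise uniqueness]\label{thm:PU}
Assume \ref{H1}. If $d=1$ or $\nu$ is absolutely continuous, then $\Pu$-pathwise uniqueness holds.
\end{theorem}
\begin{proof}
Let $Z_0=0$. If $d=1$, then $|Z|$ is a supermartingale on $[s,T]$ by \eqref{eq:exp}. Hence $\EE|Z_t|\le\EE|Z_s|\le Cs^\kappa$, which tends to zero with $s$. If $\nu$ is absolutely continuous, Lemmas \ref{lem:upper} and \ref{lem:bounded} give $\int_0^T\zeta^2\dd t<\infty$ a.s. So \eqref{eq:exp} holds with $s=0$.
\end{proof}

\subsection{Ingredient 3: A lower bound for the separation speed}
For $0<\eps\le1/2$ put $\gamma:=\eps^{-3}$, and fix a smooth $1$-periodic function $\Theta_\eps$ with
\[
|\Theta_\eps|\le1,\qquad -\tfrac14\le\Theta_\eps'\le\gamma,\qquad \Theta_\eps'=\gamma\ \text{ on }[0,1/(8\gamma)].
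\]
Let $0<\rho\le\eps^{20}$ and $\Lambda\ge2$, and let $I\subset(0,T]$ be a compact interval of length at most $\Lambda$. We consider smooth compactly supported functions $\hat v,\varphi,\tilde\varphi$ on $(0,\infty)\times\rd$ with $0\le\varphi,\tilde\varphi\le1$. We put $D:=\supp\tilde\varphi$ and assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\|\hat v\|_{C^3}$, $\|\varphi\|_{C^2}$, $\|\tilde\varphi\|_{C^2}$ and $|D|$ are at most $\Lambda$, and $\tilde\varphi=1$ on $(\supp\varphi)^{1/\Lambda}$. On $D$, the operator norm of $\mathbf B[\hat v]^{-1}$ is at most $\Lambda$.
\item $u,\sigma\le\Lambda$ on $I\times\rd$, and $\int_D|\nabla v|^2\le\Lambda$.
\item\label{A3} For $z\in D$ we have $1\le v(z)\le\Lambda$, and $g(s)=(s+\rho\,\Theta_\eps(s/\rho))^{1/m}$ whenever $|s-v(z)|\le1/\Lambda$.
\item\label{A4} $\|v-\hat v\|_{L^2(D)}\le\Lambda\eps^{10}$.
\end{enumerate}

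\begin{proposition}\label{prop:sep}
Assume \ref{H1} and \ref{A1}--\ref{A4}. Let $X,Y$ have the marginal densities $u$ and solve the SDE on $I$ with the same $W$, and use the notation \eqref{eq:zeta}. Let $\tau\le\tau'$ be $I$-valued stopping times such that $0<|Z|\le\rho^2$ on $[\tau,\tau']$ whenever $\tau<\tau'$. Then
\[
\EE\int_\tau^{\tau'}\varphi(t,X_t)\,\dd t\le\Lambda^{C}\eps\Big(1+\EE\int_\tau^{\tau'}\zeta_t^2\,\dd t\Big),
\]
where $C$ depends only on $d$ and $m$.
\end{proposition}
\begin{proof}
Write $\mathcal J[\,\cdot\,]:=\EE\int_\tau^{\tau'}\cdot\ \dd t$ and $\mathcal Q:=1+\mathcal J[\zeta^2]$. Functions of $(t,x)$ inside $\mathcal J$ are evaluated at $(t,X_t)$, and $a\lesssim b$ means $a\le\Lambda^Cb$. We may assume that $\mathcal Q<\infty$ and that $\eps$ is smaller than any fixed power of $1/\Lambda$, since otherwise the claim is trivial. Note that $\mathcal J[f]\le\Lambda\int f$ for $f\ge0$. On $D$ we have $\sigma\ge1$ by \ref{A3}, and $|\nabla\hat v|\ge1/\Lambda$ by \ref{A1}.

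\medskip\noindent\textbf{Step 1: $\nabla v$ is close to $\nabla\hat v$.}
On $D$ we have $1\lesssim g'(v)\lesssim\gamma$. Multiplying $g'(v)\partial_tv=\Delta v$ by $\tilde\varphi^2\partial_tv$ and integrating by parts gives $\int\tilde\varphi^2g'(v)(\partial_tv)^2\lesssim1$. Hence
\begin{equation}\label{eq:H2}
\|\tilde\varphi\,\partial_tv\|_{L^2}\lesssim1,\qquad\|\tilde\varphi\,\Delta v\|_{L^2}\lesssim\gamma^{1/2}.
\end{equation}
For $f:=\tilde\varphi\,(v-\hat v)$, another integration by parts and \ref{A4} yield
\begin{equation}\label{eq:H1close}
\|\nabla f\|_{L^2}^2=\int(v-\hat v)^2|\nabla\tilde\varphi|^2-\int\tilde\varphi^2(v-\hat v)\Delta(v-\hat v)\lesssim\eps^{10}\gamma^{1/2}\le\eps^8 .
\end{equation}

\noindent\textbf{Step 2: $Z$ is rarely tangent to the level sets.}
Let $y_t:=\nabla\hat v(t,X_t)\cdot e_t$. From
\[
\dd e=\zeta\big(\dd W-(e\cdot\dd W)e\big)-\tfrac{d-1}2\zeta^2e\,\dd t
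\]
we obtain $\dd y=\mathbf m\cdot\dd W+\mathbf b\,\dd t$, where
\[
\mathbf m=\sigma D^2\hat v\,e+\zeta(\nabla\hat v-ye),\qquad |\mathbf m|^2+|\mathbf b|\lesssim1+\zeta^2 .
\]
The matrix $\mathbf B[\hat v]$ maps $(\sigma e,\zeta)$ to $(\mathbf m+\zeta ye,\,\sigma y)$. So if $(t,X_t)\in D$, then
\[
|\mathbf m|\ge(\Lambda^{-1}-|y|)\sqrt{\sigma^2+\zeta^2}.
\]
In particular, $|\mathbf m|\ge1/(2\Lambda)$ if also $|y|\le2\eps$, whatever the value of $\zeta$. Apply It\^o's formula to a smooth convex function of $y$ whose second derivative is at least $\one_{[-2\eps,2\eps]}$ and whose first derivative is bounded by $3\eps$. This gives
\begin{equation}\label{eq:tangent}
\mathcal J[\varphi\,\one_{\{|y|\le2\eps\}}]\lesssim\eps\,\mathcal Q .
\end{equation}

\noindent\textbf{Step 3: $X$ spends its share of time on the steep parts.}
Choose a smooth $\Gamma:\RR\to[0,1]$ with $\Gamma=0$ on $[-\eps,\eps]$, $\Gamma=1$ outside $[-2\eps,2\eps]$ and $|\Gamma^{(j)}|\le C\eps^{-j}$. The process $\Xi_t:=\varphi(t,X_t)\Gamma(y_t)$ satisfies $\dd\Xi=\mathbf m'\cdot\dd W+\mathbf b'\dd t$ with
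\[
|\mathbf m'|^2+|\mathbf b'|\lesssim\eps^{-2}(1+\zeta^2)\,\one_{\supp\varphi}.
\]
Let $\chi$ be smooth and $1$-periodic with mean one, $0\le\chi\le32\gamma$, and support in $[\frac1{32\gamma},\frac3{32\gamma}]+\mathbb Z$. Let $\psi$ be a periodic corrector, $\psi''=\chi-1$, with $|\psi|,|\psi'|\le1$. The drift of $\Xi\,\rho^2\psi(v/\rho)$ is
\[
\tfrac12\Xi\,\sigma^2|\nabla v|^2(\chi-1)+\rho\,\psi'\Big(\Xi\big(\partial_tv+\tfrac12\sigma^2\Delta v\big)+\sigma\nabla v\cdot\mathbf m'\Big)+\rho^2\psi\,\mathbf b',
\]
where $\chi,\psi,\psi'$ are evaluated at $v/\rho$. The process itself is bounded by $\rho^2$. Using \eqref{eq:H2}, we conclude that
\[
\big|\mathcal J[\Xi\,\sigma^2|\nabla v|^2(\chi-1)]\big|\lesssim\rho\,\eps^{-2}\gamma^{1/2}\mathcal Q\le\eps\,\mathcal Q .
\]
By \eqref{eq:H1close}, replacing $\nabla v$ by $\nabla\hat v$ here causes an error $\lesssim\gamma\eps^4=\eps$. Since $1\lesssim\sigma^2|\nabla\hat v|^2\lesssim1$ on $D$, it follows that
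\begin{equation}\label{eq:average}
\mathcal J[\Xi]\lesssim\mathcal J[\Xi\,\chi(v/\rho)]+\eps\,\mathcal Q .
\end{equation}

\noindent\textbf{Step 4: On the steep parts, $\zeta$ is large.}
Let $\mathfrak m:=C_d\M|\nabla f|$, with $C_d$ from Lemma \ref{lem:max}. Call a time \emph{exceptional} if $\mathfrak m(t,X_t)+\mathfrak m(t,Y_t)>\eps/4$. By \eqref{eq:H1close}, the expected length of the set of exceptional times is $\lesssim\eps^6$.

Consider a time which is not exceptional and at which $\Xi\,\chi(v/\rho)\ne0$. Then $|y|\ge\eps$, and $\tilde\varphi=1$ at both $X_t$ and $Y_t$. Taylor's formula for $\hat v$ and Lemma \ref{lem:max} for $f$ give
\[
\big|v(t,X_t)-v(t,Y_t)-y|Z|\big|\le C\Lambda|Z|^2+\tfrac\eps4|Z|\le\tfrac\eps2|Z| .
\]
Therefore
\[
\tfrac\eps2|Z|\le|v(t,X_t)-v(t,Y_t)|\le C\Lambda\rho^2\le\frac\rho{32\gamma}.
\]
By the choice of $\chi$, the whole interval between these two values of $v$ lies in a set where $h(s):=s+\rho\Theta_\eps(s/\rho)$ has slope $1+\gamma$. On this interval
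\[
-\Sigma'=\Sigma\cdot\Big(\frac{h'}{2mh}-\frac1{2s}\Big)\gtrsim\gamma .
\]
Hence $|\zeta|\gtrsim\gamma\eps$ at such a time. As $\Xi\chi\le32\gamma$, we obtain
\[
\mathcal J[\Xi\,\chi(v/\rho)]\lesssim\gamma\big(\eps^6+(\gamma\eps)^{-2}\mathcal Q\big)\le2\eps\,\mathcal Q .
\]
Since $\varphi\le\Xi+\varphi\one_{\{|y|\le2\eps\}}$, the claim follows from \eqref{eq:tangent} and \eqref{eq:average}.
\end{proof}

\subsection{Ingredient 4: A nonlinearity without a strong solution}
\begin{theorem}\label{thm:counter}
Let $d\ge2$, let $\nu$ have a nonzero singular part, and let $\delta>0$. Then there is a $\beta$ with the properties stated in Theorem \ref{main1}(iii).
\end{theorem}

Fix a compact Lebesgue null set $S$ with $p:=\nu(S)>0$, and put $p_n:=2^{-n-5}p$. Let $\mathcal H$ be the set of smooth functions $h$ on $[0,\infty)$ with
\[
h'\ge1/2,\qquad |h-\id|\le1,\qquad h=\id\ \text{ on }[0,2].
\]
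For $h\in\mathcal H$, the function $\beta_h(r):=h^{-1}(r^m)$ satisfies \ref{H1} with $A=2m$, and $g=h^{1/m}$. Also $\sup_r|\beta_h(r)-r^m|=\|h-\id\|_\infty$, and $\sigma\ge1$ wherever $v\ge1$. Write $v^h$ for the corresponding function $v$. Proposition \ref{prop:FPE}(v) gives
\begin{equation}\label{eq:stab}
\|v^h-v^{\tilde h}\|^2_{L^2([\tau,2]\times\rd)}\le C_\tau\|h-\tilde h\|_\infty,\qquad h,\tilde h\in\mathcal H .
\end{equation}
By Proposition \ref{prop:FPE}(ii), $h\mapsto v^h$ is therefore uniformly continuous also with respect to the supremum norm on $[\tau,2]\times\rd$.

\paragraph{The form of $h$.}
For a large integer $N=N(d,m)$, fixed by the estimates below, put
\[
\ell_k:=20^{-k},\qquad\eps_k:=\ell_k^N,\qquad\rho_k:=\eps_k^{20},\qquad r_k:=\rho_k^2 .
\]
We shall choose integers $b_1<b_2<\dots$ with $b_1\ge2\vee\delta^{-m}$, integers $k_1<k_2<\dots$, and mesh sizes $\lambda_n\in\{1,\frac12,\frac13,\dots\}$ with $26\ell_{k_n}<\lambda_n$. Write $\langle s\rangle_n:=\operatorname{dist}(s,\lambda_n\mathbb Z)$. Fix $\eta\in C_c^\infty((4,13))$ with $0\le\eta\le1$ and $\eta=1$ on $[5,12]$. For $k\ge k_n$ define
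\[
\theta_{n,k}(s):=\one_{[b_n,b_{n+1}]}(s)\ \eta\big(\langle s\rangle_n/\ell_k\big)\ \rho_k\Theta_{\eps_k}(s/\rho_k).
\]
These functions are smooth and have pairwise disjoint supports. If $k_1$ is large, then $\theta_{n,k}'\ge-1/2$. We say that $k$ belongs to \emph{stage} $n=n(k)$ if $k_n\le k<k_{n+1}$, and we set
\[
h_k:=\id+\sum_{k_1\le j<k}\theta_{n(j),j},\qquad h:=h_\infty,\qquad v_k:=v^{h_k},\qquad v:=v_\infty,\qquad\beta:=\beta_h .
\]
The sum defining $h$ is locally finite, so $h\in\mathcal H$. Moreover $\|h_j-h_k\|_\infty\le\rho_k$ for $k\le j\le\infty$. If $\rho_{k_1}\le\delta$, then $\beta$ is as close to $r^m$ as required.

\paragraph{The choice of the parameters.}
Put $t_0:=1$. Suppose that $b_n$, $t_{n-1}$ and the data of the stages before $n$ are fixed. We make five choices.

\emph{(a) A reference solution.} If $n=1$, let $w_1:=v^{\id}$. If $n\ge2$, continue stage $n-1$ indefinitely and let $w_n$ be the limit, as $k\to\infty$, of the solutions belonging to
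\[
h_{k_{n-1}}+\sum_{k_{n-1}\le j<k}\theta_{n-1,j}.
\]
The limit exists uniformly on each $[\tau,2]\times\rd$. Thus $w_n$ is continuous and vanishes at spatial infinity. Above the level $b_n$, all these solutions satisfy $\partial_tv^{1/m}=\Delta v$. So on $\{w_n>b_n\}$ the convergence holds locally in $C^\infty$, and $w_n$ solves the same equation there. Smooth solutions of analytic parabolic equations are analytic in $x$ \cite{Fri58}. By Lemma \ref{lem:curv}, for each $t$ the matrix $\mathbf B[w_n]$ is invertible a.e.\ on $\{w_n(t,\cdot)>b_n\}$.

\emph{(b) A time and the next level.} For every element of $\mathcal H$, every corresponding weak solution and every $a>0$,
\[
\PP\big(X_0\in S,\ v(t,X_t)\le b_n+2\big)\le Ca^{-2}t^{2\kappa}+(b_n+3)|S^a| .
\]
Since $|S^a|\to0$ as $a\to0$, we can choose $t_n\le t_{n-1}/2$ such that this probability is at most $p_n$ for $t=t_n$. Choose $b_{n+1}>b_n$ such that $v^{\tilde h}\le b_{n+1}-1$ on $[t_n/2,\infty)\times\rd$ for all $\tilde h\in\mathcal H$.

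\emph{(c) A region with curved level sets.} Choose a compact subset $\mathcal K$ of $O:=\{w_n(t_n,\cdot)>b_n+1\}$ on which $\mathbf B[w_n](t_n,\cdot)$ is invertible. By (a), we can make $|O\setminus\mathcal K|$ so small that $\PP(X_{t_n}\in O\setminus\mathcal K)\le p_n$ for all elements of $\mathcal H$. Then choose bounded open sets
\[
\{t_n\}\times\mathcal K\subset G_n\Subset G_n'\Subset(t_n/2,2t_n)\times\rd
\]
such that $w_n>b_n+1$ and $\mathbf B[w_n]$ is invertible on $\overline{G_n'}$.

\emph{(d) A time window and the mesh size.} We choose $s_n\le t_n$, $H_n$ and $\lambda_n$, in this order. Let $I_n:=[t_n,t_n+s_n]$, and let $E_n$ be the event that
\begin{itemize}
\item $(t,X_t)\in G_n$ for all $t\in I_n$,
\item $|X_t-X_s|\le H_n|t-s|^{1/3}$ for all $s,t\in I_n$,
\item the oscillation of $w_n(t,X_t)$ over $I_n$ is at least $3\lambda_n$.
\end{itemize}
We claim that the choice can be made so that
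\begin{equation}\label{eq:En}
\PP(\{X_0\in S\}\setminus E_n)\le5p_n
\end{equation}
for all $\tilde h\in\mathcal H$ with $|v^{\tilde h}-w_n|\le1$ on $[t_n/2,1]\times\rd$.

Indeed, $\PP(X_0\in S,X_{t_n}\notin\mathcal K)\le2p_n$ by (b) and (c). For $t\ge t_n$, the coefficient $\sigma$ is bounded uniformly over $\mathcal H$. So Doob's inequality and Kolmogorov's criterion give $s_n$ and $H_n$ for which the first two properties each fail with additional probability at most $p_n$. For the third, let $\tau$ be the first time in $I_n$ at which the path is outside $G_n$ or $|w_n(t,X_t)-w_n(t_n,X_{t_n})|=3\lambda_n$, and let $\tau:=t_n+s_n$ if there is none. On $G_n$ we have $\sigma|\nabla w_n|\ge c$. It\^o's formula for the squared increment of $w_n(t,X_t)$ gives $\EE(\tau-t_n)\le C\lambda_n$. Hence $\PP(\tau=t_n+s_n)\le p_n$ if $\lambda_n$ is small.

\emph{(e) The first scale of stage $n$.} Finally, we take $k_n$ large. We require that $26\ell_{k_n}<\lambda_n$, that $r_{k_n}^2\le p_ns_n$, and that
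\[
|v^{\tilde h}-w_n|\le1\ \text{ on }[t_n/2,1]\times\rd\qquad\text{whenever }\tilde h\in\mathcal H,\ \|\tilde h-h_{k_n}\|_\infty\le\rho_{k_n}.
\]
This is possible by (a). Whatever the later choices are, it applies to all $v_j$ with $k_n\le j\le\infty$. In particular, these functions take values in $(b_n,b_{n+1})$ on $G_n'$, and \eqref{eq:En} holds for $\beta$.

Call a quantity a \emph{stage constant} if it depends only on the data fixed before $k_n$. Below we impose finitely many further conditions, each saying that $k_n$ is large compared with a stage constant. All exponents of $\ell_k$ depend only on $d$ and $m$, apart from the explicit factor $N$ in $\eps_k$ and $\rho_k$. Therefore $N$ can be chosen independently of $n$.

\begin{lemma}\label{lem:background}
For each $n$ there is a $\hat v\in C_c^\infty(G_n')$ with the following properties. Its $C^3$-norm is bounded by a stage constant, and $|\hat v-w_n|\le\lambda_n/2$ on $G_n$. For each $k$ in stage $n$, conditions \ref{A1}--\ref{A4} hold with $I=I_n$, $\eps=\eps_k$, $\rho=\rho_k$, $\Lambda=\ell_k^{-3}$ and a function $\varphi$ which equals one on
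\[
\mathcal R_k:=G_n\cap\{8\ell_k\le\langle\hat v\rangle_n\le9\ell_k\}.
\]
\end{lemma}
\begin{proof}
We drop the index $n$ from $G_n$ and $\langle\cdot\rangle_n$. Let $\hat v_{k_n}$ be the product of $v_{k_n}$ and a fixed cutoff function in $C_c^\infty(G')$ which equals one near $\overline G$. By (a), for large $k_n$ it is as close to $w_n$ in $C^3$ near $\overline G$ as we like. We construct $\hat v_k$ for $k_n\le k\le k_{n+1}$ such that
\begin{equation}\label{eq:ind}
\|\hat v_{k+1}-\hat v_k\|_{C^3}\le\ell_k^2,\qquad \hat v_k=v_k\ \text{ on }G^{3\ell_k}\cap\{\langle\hat v_k\rangle\le14\ell_k\}.
\end{equation}
Suppose $\hat v_k$ is constructed. We first show that, for all $j$ with $k\le j\le\infty$,
\begin{equation}\label{eq:sup}
|v_j-\hat v_k|\le\ell_k/2\quad\text{on }G^{2\ell_k}\cap\{\langle\hat v_k\rangle\le13\ell_k\}.
\end{equation}
Let $z_0$ lie in this set, and let $Q:=Q_R(z_0)$ be the cylinder of Lemma \ref{lem:DG} with $R=\ell_k^2$. The Lipschitz constant of $\hat v_k$ is bounded by a stage constant. So on $Q$ we have $|\hat v_k-\hat v_k(z_0)|\le\ell_k/8$, and hence $\hat v_k=v_k$. By \eqref{eq:stab},
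\[
\big|Q\cap\{|v_j-\hat v_k(z_0)|>\ell_k/4\}\big|\le C\ell_k^{-2}\rho_k .
\]
If $N$ is large, Lemma \ref{lem:DG} applies with $a=\ell_k/4$ and both signs. This proves \eqref{eq:sup}. It is essential here that the constant in that lemma does not depend on an upper bound for $g'$.

On $G^{2\ell_k}\cap\{\langle\hat v_k\rangle\le3\ell_k\}$, \eqref{eq:sup} gives $\langle v_k\rangle,\langle v_{k+1}\rangle<4\ell_k$. At such levels $h_k=h_{k+1}=\id$. So both functions solve $\partial_tv^{1/m}=\Delta v$ there, with values in $[b_n,b_{n+1}]$. This set contains the ball of radius $\ell_k^2$ around each point of
\[
U:=G^{\ell_k}\cap\{\langle\hat v_k\rangle\le2\ell_k\}.
\]
Interior estimates \cite{LSU68} bound the $C^4$-norms of $v_k$ and $v_{k+1}$ on the concentric balls of half the radius by $\ell_k^{-C}$. Interpolating with \eqref{eq:stab}, we get
\[
\|v_{k+1}-v_k\|_{C^3(U)}\le\ell_k^{-C}\rho_k^{\,c}\le\ell_k^6
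\]
for large $N$, where $c,C$ depend only on $d$.

Choose a smooth $\xi_k$ with support in $U$ and $\|\xi_k\|_{C^3}\le C\ell_k^{-3}$ which equals one on $G^{3\ell_{k+1}}\cap\{\langle\hat v_k\rangle\le\ell_k\}$. Put
\[
\hat v_{k+1}:=\hat v_k+\xi_k(v_{k+1}-v_k).
\]
The first part of \eqref{eq:ind} holds. If $\langle\hat v_{k+1}\rangle\le14\ell_{k+1}=0.7\ell_k$, then $\langle\hat v_k\rangle\le\ell_k$. This gives the second part for $k+1$.

Now let $\hat v:=\hat v_{k_{n+1}}$. By \eqref{eq:ind}, it is as close to $w_n$ in $C^3$ near $\overline G$ as we like. This gives the bounds on $\hat v$ and on $\mathbf B[\hat v]^{-1}$. For $k$ in stage $n$, consider
\[
D_k:=G^{2\ell_k}\cap\{6\ell_k\le\langle\hat v\rangle\le11\ell_k\}.
\]
On $D_k$, all $\xi_j$ with $j\ge k$ vanish, so $\hat v=\hat v_k=v_k$. Thus \ref{A4} follows from \eqref{eq:stab}. By \eqref{eq:sup}, $5.5\ell_k\le\langle v\rangle\le11.5\ell_k$ on $D_k$, which gives \ref{A3}. We take $\varphi$ and $\tilde\varphi$ to be products of cutoffs in $(t,x)$ and in $\langle\hat v\rangle$ at the scale $\ell_k$, with supports in $D_k$. Their $C^2$-norms are at most $C\ell_k^{-2}\le\Lambda$. The remaining quantities in (A1) and (A2) are bounded by stage constants, by Proposition \ref{prop:FPE}(i).
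\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose that a strong solution exists up to time $T$, and fix $i$ with $t_{i-1}<T$. For $n\ge i$, let $X$, $Y:=Y^{t_n}$ and $Z:=Z^{t_n}$ be as in Lemma \ref{lem:reflect}. We show that
\begin{equation}\label{eq:goal}
\PP\Big(\sup_{t\le T}|Z_t|\ge r_{k_i}\Big)\ge p/2 .
\end{equation}
As $n$ is arbitrary, this contradicts Lemma \ref{lem:reflect}. Write \eqref{eq:refl} as $\dd Z=\zeta|Z|\,\dd W$, which agrees with \eqref{eq:zeta} after time $t_n$. Let
\[
\tau_k:=\inf\{t:|Z_t|\ge r_k\}\wedge T .
\]

\noindent\textbf{The initial separation.}
On $E_{n+1}$ we have $\sigma(t,X_t)\ge1$ for $t\in I_{n+1}\subset[0,t_n]$. By \eqref{eq:refl},
\[
\EE\int_0^{\tau_k\wedge t_n}\big(\sigma(t,X_t)+\sigma(t,Y_t)\big)^2\dd t\le\EE|Z_{\tau_k\wedge t_n}|^2\le r_k^2 .
\]
Hence, by (e),
\begin{equation}\label{eq:start}
\PP\big(E_{n+1}\cap\{\tau_{k_{n+1}}>t_n\}\big)\le r_{k_{n+1}}^2/s_{n+1}\le p_{n+1}.
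\end{equation}

\noindent\textbf{One link of the chain.}
Let $k$ belong to stage $j$, where $i\le j\le n$. Let $\tau_k'$ be the first time after $\tau_{k+1}$ at which $L_t:=\log(|Z_t|/r_{k+1})$ reaches $-2^k$ or $c_0:=\log(r_k/r_{k+1})$, capped at $T$. The number $c_0$ does not depend on $k$. If $\tau_{k+1}<T$, then $L$ starts from $0$ at time $\tau_{k+1}$, and on $[\tau_{k+1},\tau_k']$
\[
\dd L=\zeta\,e\cdot\dd W+\tfrac{d-2}2\zeta^2\dd t .
\]
Since $d\ge2$, $L$ is a bounded submartingale on this interval. So the event $B_k$ that it ends at $-2^k$ has probability at most $c_02^{-k}$. It\^o's formula for $(L+2^k)^2$ gives
\[
\EE\int_{\tau_{k+1}}^{\tau_k'}\zeta^2\dd t\le(2^k+c_0)^2\le\ell_k^{-1}.
\]
On $I_j$, the processes $X$ and $Y$ have the same driving noise. We apply Proposition \ref{prop:sep} on $[\tau_{k+1},\tau_k']\cap I_j$, using Lemma \ref{lem:background}. If $N$ is large, the expected time which $(t,X_t)$ spends in $\mathcal R_k$ during this interval is at most $2\ell_k^{-3C-1}\eps_k\le\ell_k^6$. So the event $B_k'$ that this time exceeds $\ell_k^5$ has probability at most $\ell_k$.

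\medskip\noindent\textbf{Running through the chain.}
Let $\Omega_0$ be the intersection of $E_i,\dots,E_{n+1}$, of $\{\tau_{k_{n+1}}\le t_n\}$, and of the complements of all $B_k$ and $B_k'$ with $k_i\le k<k_{n+1}$. By \eqref{eq:En} and \eqref{eq:start},
\[
\PP(\Omega_0)\ge p-6\sum_{j\ge1}p_j-\sum_{k\ge k_1}(c_02^{-k}+\ell_k)\ge p/2,
\]
provided $k_1$ is large. We argue pathwise on $\Omega_0$ and show that
\begin{equation}\label{eq:step}
\tau_{k_{j+1}}\le t_j\quad\Longrightarrow\quad\tau_{k_j}\le t_{j-1}\qquad(i\le j\le n).
\end{equation}
Let $V_t:=\hat v(t,X_t)$, with $\hat v$ from stage $j$. The oscillation of $V$ over $I_j$ is at least $2\lambda_j$. So there is a time $t'\in I_j$ with $\langle V_{t'}\rangle_j=0$, after which $\langle V\rangle_j$ reaches $\lambda_j/2$ within $I_j$. For $k_j\le k\le k_{j+1}$, let $T_k$ be the first time after $t'$ at which $\langle V\rangle_j=9\ell_k$.

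Between $T_{k+1}$ and $T_k$, the function $\langle V\rangle_j$ crosses $[8\ell_k,9\ell_k]$. On $I_j$, the path $V$ is $\frac13$-H\"older continuous with a stage constant. So this crossing takes time at least $\ell_k^4$, and during it the path $(t,X_t)$ is in $\mathcal R_k$.

Suppose that $\tau_{k+1}\le T_{k+1}$ but $\tau_k>T_k$. Outside $B_k$ we have $\tau_k'=\tau_k$, so $[T_{k+1},T_k]\subset[\tau_{k+1},\tau_k']\cap I_j$. This is impossible outside $B_k'$. Thus $\tau_{k+1}\le T_{k+1}$ implies $\tau_k\le T_k$. Since $t_j\le T_{k_{j+1}}$ and $T_{k_j}\le2t_j\le t_{j-1}$, downward induction on $k$ gives \eqref{eq:step}.

Applying \eqref{eq:step} for $j=n,\dots,i$, we find $\tau_{k_i}\le t_{i-1}<T$ on $\Omega_0$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:main2}
Under \ref{H2}, the speed $\zeta^2$ accumulates at most logarithmically as $t\to0$. In the plane this is too little to separate two solutions. For $d\ge3$, the drift term in \eqref{eq:exp} can overcome the spreading of the solution.

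\begin{proof}[Proof of Theorem \ref{main2}]
For $d=1$, part (i) is contained in Theorem \ref{main1}. For $d=2$, it follows from Theorems \ref{thm:weak} and \ref{thm:PU2} by Theorem \ref{thm:YW}. Part (ii) is Theorem \ref{thm:counter2}.
\end{proof}

\subsection{Ingredient 1: $\Pu$-pathwise uniqueness in the plane}
\begin{theorem}\label{thm:PU2}
If $d=2$ and \ref{H2} holds, then $\Pu$-pathwise uniqueness holds for every $\nu\in\mathcal P(\RR^2)$.
\end{theorem}
\begin{proof}
Let $Z_0=0$, fix $t\in(0,T]$, and let $\tau_R$ be the first time at which $|X|\vee|Y|\ge R$. For small $s>0$, put $M_s:=\int_s^t\one_{\{r<\tau_R\}}\zeta_r\,e_r\cdot\dd W_r$. Lemma \ref{lem:upper} with $K=Cs^{-m\alpha}$ gives $\EE M_s^2\le C\log(1/s)$. Also $\EE|Z_s|\le Cs^\kappa$. So, with probability tending to one as $s\to0$,
\[
M_s\le\tfrac\kappa4\log(1/s)\qquad\text{and}\qquad|Z_s|\le s^{\kappa/2}.
\]
On $\{\tau_R>t\}$, \eqref{eq:exp} reads $|Z_t|=|Z_s|\exp(M_s)$, which is then at most $s^{\kappa/4}$. Hence $Z_t=0$ a.s.\ on $\{\tau_R>t\}$. Let $R\to\infty$.
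\end{proof}

\subsection{Ingredient 2: A self-similar nonlinearity without a strong solution}
\begin{theorem}\label{thm:counter2}
Let $d\ge3$, $\nu=\delta_0$ and $\delta>0$. Then there is a $\beta$ with the properties stated in Theorem \ref{main2}(ii).
\end{theorem}
\begin{proof}
Fix $\eta\in C_c^\infty((1,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[\frac54,\frac74]$. Define $h$ by
\[
h(s):=s+\eta(s)\rho\,\Theta_\eps(s/\rho)\ \text{ for }s\in[1,2],\qquad h(2s)=2h(s)\ \text{ for }s\ge0,
\]
and put $\beta(r):=h^{-1}(r^m)$. For small $\rho$ we have $\frac12\le h'\le2\gamma$ and $|h(s)/s-1|\le\rho$. So $\beta$ satisfies \ref{H2} with $A=2m$, and $|r^{-m}\beta(r)-1|\le\delta$.

We have $\beta(2^{1/m}r)=2\beta(r)$. With $L:=2^{1/(m\alpha)}$, uniqueness for \eqref{FPE} gives $u(t,x)=L^\alpha u(Lt,L^\kappa x)$. Consequently, for every $j\in\mathbb Z$,
\begin{equation}\label{eq:scale}
(X_t,W_t)\longmapsto\big(L^{j\kappa}X_{L^{-j}t},\,L^{j/2}W_{L^{-j}t}\big)
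\end{equation}
maps $\Pu$-weak solutions to $\Pu$-weak solutions, with the time horizon multiplied by $L^j$.

\medskip\noindent\textbf{The choice of $\eps$ and $\rho$.}
Let $w$ be the function $v$ for the nonlinearity $r^m$ and $\nu=\delta_0$. It is unbounded near $t=0$ and vanishes at spatial infinity. By \cite{Fri58} and Lemma \ref{lem:curv}, there is a point at which $\frac54<w<\frac74$ and $\mathbf B[w]$ is invertible. Choose $t'>0$ such that this point lies in $(t',Lt')\times\rd$, and put $I:=[t',Lt']$.

Choose $\varphi\ne0$ and $\tilde\varphi$ supported in a small neighbourhood of this point, and let $\hat v$ be a cutoff version of $w$. By Proposition \ref{prop:FPE}(i) and (iv), there is a $\Lambda$, independent of $\eps$, such that for each $\eps$ the conditions \ref{A1}--\ref{A4} hold once $\rho$ is small enough. Put $c_*:=\int\varphi>0$. With $C$ from Proposition \ref{prop:sep}, fix $\eps$ so small that
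\begin{equation}\label{eq:choice}
\frac{c_*}{2\Lambda^C\eps}-1>2\kappa\log L ,
\end{equation}
and then fix $\rho$. Since $u\ge1$ on $\supp\varphi$, every weak solution satisfies $\EE\int_I\varphi(t,X_t)\,\dd t\ge c_*$.

\medskip\noindent\textbf{The contradiction.}
Suppose that there is a strong solution $F$ up to time $T$. By \eqref{eq:scale}, we may assume that $T\ge Lt'$. By Corollary \ref{cor:law}, every $\Pu$-weak solution up to time $T$ satisfies $X=F(0,W)$ a.s.

Let $s_n:=L^{-n}t'$, let $Z^n:=Z^{s_n}$ be as in Lemma \ref{lem:reflect}, and let $\zeta^n$ be the corresponding process \eqref{eq:zeta} on $[s_n,T]$. For $0\le j\le n$, the map \eqref{eq:scale} sends the pair $(X,Y^{s_n})$ to a pair which has, on $[0,T]$, the law of $(X,Y^{s_{n-j}})$. It leaves $\zeta^2\dd t$ invariant.

By \eqref{eq:refl}, $Z^n$ is a time-changed $d$-dimensional Brownian motion. Its clock is a.s.\ positive at time $s_n$, because $\sigma(t,X_t)>0$ a.s.\ for each $t$. Hence $Z^n\ne0$ on $[s_n,T]$ a.s. Choose $a>0$ such that the events
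\[
\mathcal E_n:=\{|Z^n_{s_n}|\ge as_n^\kappa\}
\]
satisfy $\PP(\mathcal E_n^c)\le c_*/(2|I|)$. By scaling, this probability does not depend on $n$. Put
\[
\mathcal Q_n:=\EE\Big[\one_{\mathcal E_n}\int_I(\zeta^n_t)^2\,\dd t\Big].
\]

We apply Proposition \ref{prop:sep} with $\tau=t'$. On $\mathcal E_n$, let $\tau'$ be the first time in $I$ at which $|Z^n|\ge\rho^2$, capped at $Lt'$. Outside $\mathcal E_n$, let $\tau':=t'$. By Lemma \ref{lem:reflect}, $\PP(\mathcal E_n\cap\{\tau'<Lt'\})\to0$. Therefore
\[
\liminf_{n\to\infty}\mathcal Q_n\ge\frac{c_*}{2\Lambda^C\eps}-1 .
\]

On the other hand, take logarithms in \eqref{eq:exp} and localise the stochastic integral. As $\EE\sup_{t\le T}|Z^n_t|\le C$, scaling gives
\[
\frac{d-2}2\sum_{j=0}^{n-1}\mathcal Q_j=\frac{d-2}2\,\EE\Big[\one_{\mathcal E_n}\int_{s_n}^{t'}(\zeta^n_t)^2\,\dd t\Big]\le C+|\log(as_n^\kappa)|\le C'+n\kappa\log L .
\]
Since $d\ge3$, it follows that $\liminf_n\mathcal Q_n\le2\kappa\log L$. This contradicts \eqref{eq:choice}.
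\end{proof}

\appendix
\section*{Appendix}
\section{Lipschitz-type estimates}\label{app:max}
We write $\M$ for the Hardy--Littlewood maximal operator in the variable $x$.

\begin{lemma}[{\cite[Lemmas A.2 and A.3]{CDL08}}]\label{lem:max}
There is a constant $C_d$ such that every $f\in H^1(\rd)$ satisfies $\|\M|\nabla f|\|_{L^2}\le C_d\|\nabla f\|_{L^2}$ and, for all $x,y$ outside a Lebesgue null set,
\[
|f(x)-f(y)|\le C_d\big(\M|\nabla f|(x)+\M|\nabla f|(y)\big)|x-y| .
\]
\end{lemma}

\section{A De Giorgi lemma and the curvature of level sets}\label{app:pde}
The first lemma is a standard tool for equations of Stefan type, cf.\ \cite{DV95}. We include the proof because we need the polynomial dependence on $a$. For $z_0=(t_0,x_0)$, let $Q_R(z_0):=(t_0-R^2,t_0]\times B_R(x_0)$.

\begin{lemma}\label{lem:DG}
Let $M\ge1$, and assume that $0\le g\le M$ and $g'\ge1/M$ on $(0,M]$. Let $v$ be a continuous weak solution of $\partial_tg(v)=\Delta v$ in $Q_R(z_0)$ with $0\le v\le M$. There is a constant $c=c(d,M)>0$ such that, for $l\in[0,M]$, $a\in(0,1]$ and either sign,
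\[
\big|Q_R(z_0)\cap\{\pm(v-l)>0\}\big|\le c\,(aR)^{d+2}\quad\Longrightarrow\quad\pm(v(z_0)-l)\le a .
\]
\end{lemma}
\begin{proof}
By scaling, let $R=1$. Put $l_j:=l\pm a(1-2^{-j})$ and $f_j:=(\pm(v-l_j))_+$. Let $Q^j$ be the cylinder of radius $(1+2^{-j})/2$, and let $y_j:=|Q^j\cap\{f_j>0\}|$. Let $\varphi_j$ be a standard cutoff function for $Q^j$ which equals one on $Q^{j+1}$.

Test the equation with $\pm\varphi_j^2f_j$. The time derivative falls on $\big|\int_{l_j}^v(\pm(s-l_j))_+\,g'(s)\,\dd s\big|$, which lies between $f_j^2/(2M)$ and $Mf_j$. Since $f_j\le M$, we obtain
\[
\sup_t\int(\varphi_jf_j)^2\dd x+\iint|\nabla(\varphi_jf_j)|^2\le C4^jy_j .
\]
The parabolic Sobolev inequality and H\"older's inequality give $\iint(\varphi_jf_j)^2\le C4^jy_j^{1+2/(d+2)}$. On $\{f_{j+1}>0\}$ we have $f_j\ge a2^{-j-1}$, so
\[
y_{j+1}\le C16^ja^{-2}y_j^{1+2/(d+2)}.
\]
Hence $y_j\to0$ if $y_0\le ca^{d+2}$.
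\end{proof}

\begin{lemma}\label{lem:curv}
Let $b>0$. Let $w\in C(\rd)$ vanish at infinity and be real analytic on $\{w>b\}$. Then $\mathbf B[w]$ is invertible a.e.\ on $\{w>b\}$.
\end{lemma}
\begin{proof}
Each connected component $O$ of $\{w>b\}$ is bounded, and $w=b$ on $\partial O$. So for all small $q\in\rd$, the function $w(x)-q\cdot x$ attains its maximum over $\overline O$ at a point of $O$. By Sard's theorem, we may take $q\ne0$ to be a regular value of $\nabla w$. At the maximum point, $\nabla w=q$ and $D^2w$ is negative definite. Therefore
\[
\det\mathbf B[w]=-\det(D^2w)\ q\cdot(D^2w)^{-1}q\ne0
\]
at this point. The analytic function $\det\mathbf B[w]$ thus does not vanish identically on $O$, and its zero set is a null set.
\end{proof}

\end{document}
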